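\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\F}{\mathbb F}
\newcommand{\FF}{\mathcal F}\newcommand{\OO}{\mathcal O}\newcommand{\EE}{\mathcal E}\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fd}{\mathfrak d}\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}\newcommand{\tor}{\mathrm{tor}}\newcommand{\N}{\mathrm N}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\covol}{covol}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
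\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\title{\large\textbf{COUNTING $4$-DIMENSIONAL ALGEBRAIC TORI OVER $\Q$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee conjectured that the number of $n$-dimensional tori over $\Q$ with Artin conductor at most $X$ is asymptotic to $c_nX(\log X)^{n-1}$. For every $n$, we prove this unconditionally for the tori whose simple factors have dimension at most $4$ and are not of triality type. This includes all tori of dimension at most $3$. In dimension $4$ it covers $707$ of the $710$ conjugacy classes of finite subgroups of $\GL_4(\Z)$. For the other three classes we obtain only the bound $O_\eps(X^{2+\eps})$.
\end{abstract}

\section{Introduction}

An $n$-dimensional torus $T$ over $\Q$ is determined by the action of the absolute Galois group $G_\Q$ on its character lattice. Let $G_T\subset\GL_n(\Z)$ be the image of this representation and $C(T)$ its Artin conductor. The Weil restriction of $\mathbb G_m$ from a number field $K$ has conductor $D_K$, the absolute discriminant of $K$, so ordering tori by conductor extends the ordering of number fields by discriminant. Let $N_n^{\tor}(X)$ count the isomorphism classes of $n$-dimensional tori with $C(T)\le X$, and let $N_n^{\tor}(X;H)$ count those for which $G_T$ is conjugate to $H$ in $\GL_n(\Z)$.

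\begin{conjecture}\label{conj}
(\cite[Conjecture 3.1]{Lee21a}) For each $n\ge1$ there is $c_n>0$ such that $N_n^{\tor}(X)\sim c_nX(\log X)^{n-1}$.
\end{conjecture}

For $n=2$ and $n=3$, Lee \cite{Lee21a,Lee21b} showed that
\[
X(\log X)^{n-1}\ll N_n^{\tor}(X)\ll_\eps X^{1+\frac{\log 2+\eps}{\log\log X}}.
\]
Assuming the Cohen--Lenstra heuristics for $p=3$, Lee also obtained $N_3^{\tor}(X)\ll X(\log X)^4\log\log X$. An upper bound valid in all dimensions is given in \cite{Lee26}. The heuristics were needed for sums closely related to the average $6$-torsion in class groups of quadratic fields, which has since been determined by Koymans, Lemke Oliver, Sofos and Thorne \cite{KLST25}.

In this paper we replace these bounds by an asymptotic formula and extend it to dimension $4$. Let $W\subset\GL_4(\Z)$ be the automorphism group of the lattice of Hurwitz quaternions. It is the Weyl group of type $\mathsf F_4$, of order $1152$. It has three subgroups of index $2$: the rotation subgroup $W^+$, and two groups $W'$, $W''$, each generated by a Weyl group of type $\mathsf D_4$ and a triality automorphism. We say that a $4$-dimensional torus, or its representation, is of \emph{triality type} if $G_T$ is conjugate to $W$, $W'$ or $W''$ in $\GL_4(\Q)$. Our main result is the following.

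\begin{theorem}\label{main}
Let $N_n^*(X)$ be the number of $n$-dimensional tori over $\Q$ with $C(T)\le X$ whose simple isogeny factors have dimension at most $4$ and are not of triality type. For every $n\ge1$,
\[
N_n^*(X)\sim c_nX(\log X)^{n-1},
\]
where $c_n>0$ is given by \eqref{const}. In particular, $N_3^{\tor}(X)\sim c_3X(\log X)^2$ and
\begin{equation}\label{dim4}
N_4^{\tor}(X)=(c_4+o(1))X(\log X)^3+\sum_{H\in\{W,W',W''\}}N_4^{\tor}(X;H).
\end{equation}
\end{theorem}

There are $710$ conjugacy classes of finite subgroups of $\GL_4(\Z)$ \cite{BBNWZ78}, and \eqref{dim4} leaves three of them aside. The analogue of Malle's conjecture \cite[Conjecture 3.2]{Lee21a} predicts that these three contribute $O(X\log X)$. We cannot prove this, so we do not settle Conjecture \ref{conj} for $n=4$. The first part of the next theorem is what we can prove about them.

\begin{theorem}\label{second}
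\begin{enumerate}
\item For $H\in\{W,W',W''\}$ we have $N_4^{\tor}(X;H)\ll_\eps X^{2+\eps}$. If the $2$-torsion in the class group of every sextic field $M$ has order $O_\eps(D_M^\eps)$, then the bound becomes $X^{1+\eps}$.
\item If $H\subset\mathrm{SL}_3(\Z)$ is isomorphic to $S_4$, then $N_3^{\tor}(X;H)\ll_\eps X^{2/3+\eps}$.
\end{enumerate}
\end{theorem}

For the groups in the second part, \cite{Lee21b} gives $X(\log X)^3$, and $X^{9/10}$ under a case of Malle's conjecture.

The main term in Theorem \ref{main} comes from tori whose simple factors have dimension $1$ or $2$. Most of the work is to show that there are $o(X(\log X)^3)$ simple tori of dimension $4$ which are not of triality type. We classify the possible Galois groups in Section \ref{S3}. In Section \ref{S4} we prove the two estimates for $2$-torsion in class groups of cubic fields that we need. We count simple tori in Section \ref{S5} and deduce Theorem \ref{main} in Section \ref{S6}.

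\section{Preliminaries}

\subsection{Conductors and class field theory}

A \emph{representation} is a continuous Galois representation over $\Q$, and irreducibility is over $\Q$. Simple tori up to isogeny correspond to irreducible representations. We write $D_4$, $D_6$ for the dihedral groups of order $8$, $12$, and $V\subset S_4$ for the normal four-group. The letters $C$ and $\eps$ denote a large and a small positive constant, which may change between occurrences. Implied constants may depend on $\eps$ and on degrees and dimensions. As usual, $\tau$ counts divisors and $\omega$ counts prime divisors.

Let $h_\ell(L)$ and $h_\ell(L/K)$ be the orders of the $\ell$-torsion in the class group and the relative class group, and put $h_3(d)=h_3(\Q(\sqrt d))$. For a cubic field we write $D_K=|d_K|f_K^2$, where $d_K$ is the discriminant of the quadratic resolvent ($d_K=1$ if $K$ is cyclic). We use the following standard facts.

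\begin{enumerate}[label=(F\arabic*)]
\item $C(\Ind_L^\Q\sigma)=D_L^{\dim\sigma}\N\ff(\sigma)$. At a tame prime with inertia generator $g$, the conductor exponent is $\operatorname{rank}(g-1)$. At a wild prime it is bounded.
\item The number of quadratic characters of $G_L$ unramified at all finite primes outside $S$ is $\ll2^{|S|}h_2(L)$. By genus theory, $h_2(k)\ll 2^{\omega(D_k)}$ for quadratic $k$, and $h_2(L)\ll D_L^\eps$ for quadratic extensions $L$ of $k$.
\item (\cite[\S6]{DW88}) The number of cubic extensions of $k$ with quadratic resolvent $F$ and discriminant $\fd_{F/k}\ff^2$ is $\ll C^{\omega(\ff)}h_3(F/k)$. For cyclic extensions, $h_3(k)$ replaces $h_3(F/k)$.
\item Let $G_\Q\to S_3$ correspond to the cubic algebra $K$. Its lifts to $S_4=V\rtimes S_3$ are the cocycles with values in $V$, and $V$ is a direct summand of the permutation module $\F_2^3$. By (F2), the number of lifts, or of classes in $H^1(\Q,V)$, unramified outside $n$ is $\ll C^{\omega(n)}h_2(K)$.
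\end{enumerate}

\subsection{Known results on counting number fields}

\begin{proposition}\label{tors}
\begin{enumerate}
\item (\cite{DH71}, \cite[Theorem 5]{Bha05}) We have $\sum_{|d|\le X}h_3(d)\ll X$ over fundamental discriminants, and $\sum_{D_K\le X}h_2(K)\ll X$ over cubic fields.
\item (\cite[Theorem 1.1]{BSTTTZ20}) For cubic $K$ we have $h_2(K)\ll D_K^{0.28}$.
\item (\cite[\S2]{LWW21}) We have $h_\ell(L/K)\ll(D_L/D_K)^{1/2+\eps}$. Fix $\theta<1/12$. If $L/K$ is quadratic and $M$ primes of $K$ of norm less than $\N\fd_{L/K}^{\theta}$ split in $L$, then the bound for $\ell=3$ may be divided by $M$.
\item (Consequence of \cite[Theorem 3.1]{LWW21}) There is $\delta>0$ such that, for quadratic $k$ and $Y\ge D_k^{31/30}$,
\[
H_k(Y):=\sum_{[F:k]=2,\ \N\fd_{F/k}\le Y}h_3(F/k)\ll D_k^{1-\delta}Y.
\]
\end{enumerate}
\end{proposition}

For squarefree $d$ put $\varpi(d)=\prod_{p\mid d}(p+1)/(p^2+p+1)$.

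\begin{proposition}\label{counts}
There is $\delta>0$ for which the following hold.
\begin{enumerate}
\item (\cite[Theorem 1]{ASVW21}) The number of $2$-dimensional representations with image $D_4$ and conductor at most $X$ is asymptotic to $b_4X\log X$ for some $b_4>0$.
\item (\cite[Theorem 1.3]{TT13}) The number of cubic fields with $D_K\le Z$ and $d\mid D_K$ is $\varpi(d)Z/(3\zeta(3))+O(d^CZ^{1-\delta})$.
\item (\cite[Theorem 2.1]{KLST25}) Fix conditions $\Sigma$ on $K\otimes\Q_p$ for the primes $p\mid m$. Let $N_\Sigma(Z,d)$ count the cubic fields satisfying $\Sigma$ with $D_K\le Z$ and $d\mid D_K$. Then, with $c_\Sigma>0$ and $d$ running over squarefree integers prime to $m$,
\[
\sum_{d\le Z^{1/2-\eps}}|N_\Sigma(Z,d)-c_\Sigma\varpi(d)Z|\ll_\Sigma Z.
\]
\item (Consequence of \cite[Theorem 5.1]{EPW17}) For squarefree $d$ prime to $30$, the number of quintic fields with $D_L\le Z$ and $d^2\mid D_L$ is $\ll d^{\eps-2}Z+d^CZ^{1-\delta}$.
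\item (\cite[\S2]{LTZ24}) Let $m\in\{3,4\}$. For all but $O(Z^{1/4})$ of the $S_m$-fields $L$ of degree $m$ with $D_L\le Z$, the prime ideal counting function satisfies $\pi_L(x)-\pi(x)\ll x\exp(-\delta\sqrt{\log x})$ for all $x\ge(\log Z)^C$.
\end{enumerate}
\end{proposition}

\subsection{Analytic preliminaries}

\begin{proposition}\label{tools}
\begin{enumerate}
\item (\cite{Lan89}) For each $\eta>0$ there is $C$ such that every positive integer $n$ has a divisor $d\le n^\eta$ with $\tau(n)\le(2\tau(d))^C$.
\item (\cite[Corollary 2]{BHB05}) Let an integral ternary quadratic form have determinant $\pm\Delta\neq0$, and let $\Delta_0$ be the greatest common divisor of its $2\times2$ minors. For $R_i\ge1$, its primitive zeros with $|x_i|\le R_i$ number
\[
\ll\tau(\Delta)\bigl(1+(R_1R_2R_3\Delta_0^{3/2}/\Delta)^{1/3}\bigr).
\]
\end{enumerate}
\end{proposition}

The next lemma is a version of an argument of Erd\H os \cite{Erd52}. See \cite{CKPS25} for much more general statements.

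\begin{lemma}\label{sieve}
Fix $\kappa,\lambda\ge0$ and $0<\eta<1$, and suppose that $z=Z^\eta\ge4$. Let $\mathcal N$ be a finite multiset of squarefree ideals of norm at most $Z$ in a field of degree at most $2$. Suppose that for $2\le y\le z$ and squarefree $\fa$ with $\N\fa\le z$,
\[
\#\{\fn\in\mathcal N:\fa\mid\fn,\ \fn\fa^{-1}\text{ has no prime factor of norm}<y\}\le \frac M{(\log y)^\kappa}\prod_{\fp\mid\fa}\Bigl(\frac\lambda{\N\fp}+\frac C{\N\fp^2}\Bigr).
\]
Then, uniformly in the field and in multiplicative functions $\phi$ with $0\le\phi(\fp)\le4$,
\[
\sum_{\fn\in\mathcal N}\phi(\fn)\ll\frac M{(\log Z)^\kappa}\exp\Bigl(\lambda\sum_{\N\fp\le Z}\frac{\phi(\fp)}{\N\fp}\Bigr).
\]
\end{lemma}

\begin{proof}
Order the primes by norm and write $\fn=\fa\fb$, where $\fa$ is the longest initial product of norm at most $z$. If all primes of $\fb$ have norm greater than $z^{1/2}$, then $\phi(\fb)\ll1$, and we sum the hypothesis over $\fa$ with $y=z^{1/2}$.

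Otherwise the first prime of $\fb$ has norm in $(z^{1/(r+1)},z^{1/r}]$ for some $r\ge2$. Then $\phi(\fb)\le4^{(r+1)/\eta}$ and $\N\fa>z^{1/2}$, and the primes of $\fa$ have norm at most $z^{1/r}$. Apply the hypothesis with $y=\max(2,z^{1/(r+1)})$, and insert the factor $(\N\fa/z^{1/2})^\sigma\ge1$ with $\sigma=4r/(\eta\log z)$. Since $\sum_{\N\fp\le z^{1/r}}(\N\fp^\sigma-1)/\N\fp\ll1$, these $\fn$ contribute $O((r+1)^\kappa4^{r/\eta}e^{-2r/\eta})$ times the stated bound. This is summable over $r$.
\end{proof}

For a field $L$ of degree $2$, $3$ or $4$, let $a_L(n)$ be the number of ideals of norm $n$. Let $Q_L(B)$ be the number of quadratic characters of $G_L$ with $\N\ff\le B$, including the trivial one, and put
\[
\Pi_L=\max_{1\le y\le D_L}\exp\sum_{p\le y}\frac{a_L(p)-1}p\ll(\log D_L)^3.
\]

\begin{lemma}\label{quad}
We have $Q_L(B)\ll\Pi_LB+h_2(L)D_L^{1/4}B^{1/2+\eps}$ and $Q_L(B)\ll h_2(L)\Pi_LB$.
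\end{lemma}

\begin{proof}
The mean value bound \cite[Theorem 01]{HT88} gives
\begin{equation}\label{mean}
\sum_{n\le B}a_L(n)\ll B\exp\sum_{p\le B}\frac{a_L(p)-1}p.
\end{equation}
Let $r_L$ be the residue of $\zeta_L$ at $1$. Mellin inversion and the convexity bound give $\sum_n a_L(n)e^{-n/B}=r_LB+O(D_L^{1/4}B^{1/2+\eps})$. Taking $B=D_L$ and using \eqref{mean}, we get $r_L\ll\Pi_L$.

By \cite[Theorem 1.1]{CDO02},
\[
\sum_\chi\N\ff(\chi)^{-s}=\frac{2^{-r_2(L)}}{\zeta_L(2s)}\sum_{\mathfrak c\mid2}\N(2/\mathfrak c)^{1-2s}\sum_\psi L(s,\psi),
\]
where $\psi$ runs over the $O(h_2(L))$ ray class characters modulo $\mathfrak c^2$ with $\psi^2=1$. Only the principal characters have poles, so the same contour shift proves the first bound. It implies the second for $B\ge D_L$. For $B<D_L$, use \eqref{mean} and the fact that $O(h_2(L))$ quadratic characters have a given conductor.
\end{proof}

\section{Classification of simple tori of dimension at most $4$}\label{S3}

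The finite irreducible subgroups of $\GL_2(\Q)$ are $C_3$, $C_4$, $C_6$, $S_3$, $D_4$ and $D_6$. Those of $\GL_3(\Q)$ are conjugate into the group $C_2\wr S_3$ of signed permutations.

We recall the structure of $W$. The group $W^+$ consists of maps $x\mapsto lx\bar r$, with $l,r$ in the binary octahedral group. This identifies $W^+/\{\pm1\}$ with the group of pairs of elements of $S_4$ having equal sign, and $x\mapsto\bar x$ exchanges the two components. Let $\Xi$ be the preimage of $V\times V$, which is extraspecial of order $32$. Then $W/\Xi\cong S_3\times S_3$, and the reflections in long and short roots map to transpositions in the first and second factor respectively.

\begin{proposition}\label{class}
Up to conjugation, a finite irreducible subgroup $H$ of $\GL_4(\Q)$ satisfies one of the following.
\begin{enumerate}[label=(\roman*)]
\item $H\subset S_5\times\{\pm1\}$, with $S_5$ acting by its standard representation.
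\item $H\subset D_6\wr C_2$.
\item $H\subset D_4\wr C_2$.
\item $H\subset W^+$.
\item $H\subset C_2\wr S_4$, and its image in $S_4$ is $A_4$ or $S_4$.
\item $H$ is $W$, $W'$ or $W''$.
\end{enumerate}
The groups in (vi) account for exactly three conjugacy classes in $\GL_4(\Z)$.
\end{proposition}

\begin{proof}
Suppose first that an irreducible group has a normal subgroup $C_3\times C_3$. This subgroup splits $\Q^4$ into two non-isomorphic irreducible planes. The group permutes these planes, so it lies in $D_6\wr C_2$.

By Dade \cite{Dad65}, the irreducible maximal finite subgroups of $\GL_4(\Z)$ are two copies of $S_5\times\{\pm1\}$, two groups of orders $144$ and $288$ with a normal subgroup $C_3\times C_3$, the group $C_2\wr S_4$, and $W$. Since $C_2\wr S_4$ is rationally conjugate into $W$, we may assume that $H\subset W$ and $H\not\subset W^+$. Let $\bar H$ be the image of $H$ in $S_3\times S_3$.

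If one projection of $\bar H$ has order prime to $3$, then $H$ lies in a Weyl group of type $\mathsf B_4$ or $\mathsf C_4$, that is, in $C_2\wr S_4$. Its image in $S_4$ is transitive, so (iii) or (v) holds.

Otherwise $\bar H\cap(A_3\times A_3)$ projects onto both factors. An element of determinant $-1$ inverts exactly one factor, so $\bar H\supset A_3\times A_3$. The two copies of $V$ in $\Xi/\{\pm1\}$ are non-isomorphic irreducible $A_3\times A_3$-modules, and $\bar H$ exchanges them. Hence $\pm H\cap\Xi$ is $\{\pm1\}$ or $\Xi$. In the first case $H$ has a normal subgroup $C_3\times C_3$, and (ii) holds. In the second case $-1\in[H,H]$, so $H\supset\Xi$ and (vi) holds.

Finally, a lattice stable under a Weyl group of type $\mathsf D_4$ lies, after scaling, between the root and weight lattices. Triality permutes the three intermediate lattices. So a lattice stable under a group in (vi) is the root lattice or the weight lattice, and both are similar to the Hurwitz lattice. The groups $W'$ and $W''$ are not conjugate in $\GL_4(\Z)$, since a conjugating matrix would preserve the invariant form and so lie in $W$.
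\end{proof}

\section{$2$-torsion in class groups of cubic fields}\label{S4}

As in \cite{BSTTTZ20}, we represent a $2$-torsion class by a small element that is a square up to a fixed ideal. We then fix data attached to this element and let the field vary.

\subsection{The second moment}

\begin{proposition}\label{moment}
Summing over cubic fields, $\displaystyle\sum_{D_K\le X}h_2(K)^2\ll X(\log X)^{6/5}$.
\end{proposition}

In this subsection $T=X^{1/4}$, and $\FF_n$ is the group of integral binary forms of degree $n$. Let $s$ be a power of $2$ with $1\le s\ll X^{1/12}$, and let $\|F\|$ be the largest absolute value of a coefficient of $F(sx,y/s)$. This substitution preserves volumes, discriminants and resultants, and $\|FG\|\asymp\|F\|\|G\|$.

Call a real cubic form $f$ \emph{balanced} if $\|f\|\ll T$ and $|\disc f|\gg T^4$. Represent its roots $\theta_1,\theta_2,\theta_3$ by unit vectors in the new coordinates. The roots are at mutual distance $\gg1$, so every quadratic form $q$ satisfies
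\begin{equation}\label{interp}
\|q\|\asymp\max_i|q(\theta_i)|,\qquad|\Res(f,q)|\asymp T^2\prod_i|q(\theta_i)|.
\end{equation}

For $q\in\FF_2$ with discriminant $\delta\ne0$, write $\delta=c^2\iota^2d$, where $c$ is the content of $q$ and $d$ is $1$ or a fundamental discriminant. Let $A$ be the power of $2$ with $A\le\|q\|<2A$, and put
\[
t=|\delta|/A^2\ll1,\qquad w(q)=c^{3/2}\iota^{1/2}t^{-1/4}.
\]
Primed letters refer to a second form $q'$, and $\Delta=\delta\delta'\Res(q,q')$. We say that $f\in\FF_3$ is \emph{good} for $(q,q')$ if the following conditions hold, with suitable absolute constants.
\begin{enumerate}[label=(G\arabic*)]
\item $f$ is balanced, and it corresponds to the maximal order of a cubic field.
\item $\Res(f,q)$ and $\Res(f,q')$ are positive. The curve $f=0$ in $\mathbb P^1_\Z$ meets each of $q=0$ and $q'=0$ with even multiplicity at every closed point.
\item There are four linearly independent $h\in\FF_3$ such that $\|h\|\ll T$ and $h^2\equiv f\tilde f\pmod{qq'}$ for some $\tilde f\in\FF_3$ with $\|\tilde f\|\ll T$.
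\end{enumerate}
Let $n_s(q,q')$ be the number of good forms.

\begin{lemma}\label{reduce}
We have
\[
\sum_{X<D_K\le2X}h_2(K)^2\ll X+\sum_ss^{-2}\sum_{q,q'}n_s(q,q'),
\]
where the pairs satisfy $\Delta\neq0$, $y\nmid q'$, $A\ll A'$ and $AA'^2\ll T^2$.
\end{lemma}

\begin{proof}
By reduction theory, $\OO_K$ corresponds to a form $f$ which is balanced for some $s$. The forms $f(x+jy,y)$ with $0\le j\le s^2$ are then balanced too. It therefore suffices to show that each such form is good for $\gg h_2(K)^2$ pairs when $h_2(K)\ge4$.

Let $\theta\in K$ be a root of $f(x,1)$, and let $I=(1,\theta)$. Evaluation at $(\theta,1)$ identifies $\FF_2$ with $I^2$ and $\FF_3/\Z f$ with $I^3$ (cf.\ \cite{Woo14}). Let $\mathcal S\subset K^\times/K^{\times2}$ be the group of classes $\alpha$ of positive norm which generate the square of an ideal. Then $|\mathcal S|\ge h_2(K)$.

For $v$ in the fractional ideal $\Lambda_\alpha=\{v:\alpha v^2\in I^2\}$, define $q_v\in\FF_2$ by $q_v(\theta,1)=\alpha v^2$. Forms $q_v\ne0$ satisfy (G2). If $\disc q_v=0$, then $\alpha$ is represented by a rational number of square norm, so $\alpha=1$.

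Give $\Lambda_\alpha$ the norm $\max_i|q_v(\theta_i)|^{1/2}$. Since $\Res(f,q_v)=(\N v/\N\Lambda_\alpha)^2$, \eqref{interp} shows that the covolume is $\asymp D_K^{1/2}/T\asymp T$. The successive minima therefore satisfy $\mu_1(\alpha)\mu_2(\alpha)\mu_3(\alpha)\asymp T$.

There are $\gg|\mathcal S|^2$ triples of nontrivial classes with product $1$. Label each triple $\alpha,\alpha',\alpha''$ so that $\alpha$ has the least $\mu_1$ and $\mu_2(\alpha')\le\mu_2(\alpha'')$. Let $q=q_v$ for a shortest vector $v\in\Lambda_\alpha$.

If $\xi$ is not a root of $f$, Lagrange interpolation shows that $v'\mapsto q_{v'}(\xi)$ is a nondegenerate ternary quadratic form on $\Lambda_{\alpha'}$. Such a form does not vanish on any plane. So we can choose $v'$ of length $\ll\mu_2(\alpha')$ such that $q'=q_{v'}$ vanishes neither at $(1,0)$ nor at a root of $q$. Then $\Delta\ne0$, $y\nmid q'$, $A\ll A'$, and
\[
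AA'^2\ll\mu_1(\alpha')^2\mu_2(\alpha')^4\ll T^2,\qquad
AA'\mu_3(\alpha'')^2\ll\bigl(\mu_1(\alpha'')\mu_2(\alpha'')\mu_3(\alpha'')\bigr)^2\ll T^2.
\]

To check (G3), take three independent $v''\in\Lambda_{\alpha''}$ of length at most $\mu_3(\alpha'')$. For each of them, $qq'q_{v''}$ evaluates to a square in $I^6$, whose square root depends linearly on $v''$. Lifting this square root gives $h,\tilde f\in\FF_3$ with $h^2-qq'q_{v''}=f\tilde f$. We have $|h(\theta_i)|\ll T$, so after subtracting an integer multiple of $f$ we may assume that $\|h\|\ll T$. Then $\|\tilde f\|\ll T$. The fourth form is $h=f$. Finally, $(f,q,q')$ determines the triple.
\end{proof}

Call $q$ \emph{admissible} if it is the square of a linear form modulo every odd prime $p$ with $v_p(\delta)=1$. Let $u$ be the squarefull part of $\Delta$, and put
\[
U(q,q')=\bigl(\tau(u)\log(2+(AA')^4/|\Delta|)\bigr)^C.
\]

\begin{lemma}\label{point}
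Let $\Delta\ne0$. Then $n_s(q,q')=0$ unless $q$ and $q'$ are admissible, and
\[
n_s(q,q')\ll T^2(AA')^{-3/2}\,w(q)w(q')\,2^{\omega(\Delta)}\,U(q,q').
\]
\end{lemma}

\begin{proof}
Let $g=qq'/(cc')$, and let $\OO$ be the coordinate ring of the finite flat scheme $g=0$ in $\mathbb P^1_\Z$. Then $\cA=\OO\otimes\Q$ is the product of the quadratic algebras $k$, $k'$ defined by $q$, $q'$. Restriction of sections makes $\FF_3$ an invertible $\OO$-module.

\emph{Step 1: square classes.} Let $f$ be good, and let $p$ be odd with $v_p(\delta)=1$. After a unimodular substitution, the leading coefficient $a$ of $q$ is prime to $p$. If $\xi$ is a root of $q(x,1)$, then $\Res(f,q)=a^3\N_{k/\Q}f(\xi,1)$, and this is a square by (G2). So $a$ is a norm from $k$, and hence a square modulo $p$. Thus $q$ is admissible, and likewise $q'$.

The curve $q=0$ is regular above every $p\nmid c\iota$. By (G2), the ratio of two good forms has even valuation at the primes of $k$ above such $p$, and similarly for $k'$. By (F2), the good forms lie in
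\begin{equation}\label{classes}
\ll2^{\omega(\delta)+\omega(\delta')}\tau(u)^C
\end{equation}
orbits of $\cA^{\times2}$. Fix one orbit and a form $f_0$ in it. Put $B(\gamma_1,\gamma_2)=\gamma_1\gamma_2f_0$, which is a cubic form. We count the $\gamma\in\cA$ for which $B(\gamma,\gamma)$ is good.

At each place $v$, give $\cA_v$ the measure $|\Res(f_0,g)|_v^{-1/2}\,d(\gamma f_0)$. The map $\gamma\mapsto f=B(\gamma,\gamma)$ is at most $16$-to-$1$, and $d\gamma=|16|_v^{-1}|\Res(f,g)|_v^{-1/2}df$. Hence the sets $\{\gamma\in\cA_p:B(\gamma,\gamma)\text{ is integral}\}$ and $\{\gamma\in\cA_\infty:\|B(\gamma,\gamma)\|\ll T\}$ have volumes $O(\sigma_p)$ and $O(\sigma_\infty)$, where
\[
\sigma_p=\int_{\FF_3\otimes\Z_p}\frac{df}{|\Res(f,g)|_p^{1/2}},\qquad
\sigma_\infty=\int_{\|f\|\ll T}\frac{df}{|\Res(f,g)|^{1/2}}.
\]

\emph{Step 2: finite places.} The curve $g=0$ has at most four closed points $P$ above $p$. Let $\fm_P$ be their maximal ideals in $\mathbb P^1_\Z$. Call $\gamma\in\cA_p^\times$ \emph{regular} if $f=B(\gamma,\gamma)$ is integral and lies in no $\fm_P^2$. By (G1), good forms give regular elements. For regular $\gamma$ put
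\[
\Omega_p(\gamma)=\{\gamma_1\in\cA_p:B(\gamma,\gamma_1)\text{ and }B(\gamma_1,\gamma_1)\text{ are integral}\}.
\]

Identify $\FF_3\otimes\Z_p$ with $\OO_p$. The map $\gamma_1\mapsto h=B(\gamma,\gamma_1)$ carries $\Omega_p(\gamma)$ onto $\{h\in\OO_p:h^2\in(f)\}$, and $d\gamma_1=|\Res(f,g)|_p^{-1/2}dh$. The ring $\OO_p/(f)$ has order $|\Res(f,g)|_p^{-1}$ and is a product of quotients of discrete valuation rings. In such a ring the elements of square zero form an ideal of square zero, whose order is at most the square root of the order of the ring. So $\Omega_p(\gamma)$ is a lattice of volume at most $1$ on which $B$ is integral. It follows that $\Omega_p(\gamma_1)=\Omega_p(\gamma)$ for every regular $\gamma_1\in\Omega_p(\gamma)$.

A proportion $\gg1$ of $\Omega_p(\gamma)$ is regular. Indeed, each condition $B(\gamma_1,\gamma_1)\in\fm_P^2$ fails at $\gamma_1=\gamma$, so it forces a nonzero quadratic form modulo $p$ to vanish. Together these conditions exclude a proportion at most $8/p$. For $p<16$ we use instead the regular elements in $\gamma+p^2\Omega_p(\gamma)$.

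Let $m_p$ be the sum of the volumes of the distinct lattices $\Omega_p(\gamma)$. Distinct lattices share no regular element, so $m_p\ll\sigma_p$.

We need exact constants when $p$ is odd and $p^2\nmid\Delta$. If $p\nmid\Res(q,q')$, then $\OO_p$ is maximal and $\{\gamma:B(\gamma,\gamma)\text{ is integral}\}$ is a lattice. It equals every $\Omega_p(\gamma)$, so $m_p\le1$. If $p\mid\Res(q,q')$, then $\OO_p\cong\{x\in\Z_p^4:x_1\equiv x_2\bmod p\}$. The same set is now cut out of a lattice by a congruence $a_1x_1^2\equiv a_2x_2^2\pmod p$, so it is a union of at most two lattices. Each $\Omega_p(\gamma)$ is one of these, and $m_p\le2$.

\emph{Step 3: the real place.} For $\gamma\in\cA_\infty^\times$ with $f=B(\gamma,\gamma)$ balanced, put
\[
\Omega(\gamma)=\{\gamma_1\in\cA_\infty:\|B(\gamma,\gamma_1)\|<T,\ \|B(\gamma_1,\gamma_1)\|<T\}.
\]
We claim that
\begin{equation}\label{CS}
\|B(\gamma_1,\gamma_2)\|\ll T\quad\text{for }\gamma_1,\gamma_2\in\Omega(\gamma).
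\end{equation}
Write $B(\gamma,\gamma_i)B(\gamma,\gamma_j)-fB(\gamma_i,\gamma_j)=gq_{ij}$ with $q_{ij}$ quadratic. Then $\|q_{11}\|,\|q_{22}\|\ll T^2/\|g\|$, and $q_{12}^2=q_{11}q_{22}$ at the roots of $f$. By \eqref{interp}, $\|q_{12}\|\ll T^2/\|g\|$, which proves \eqref{CS}. In particular, the convex hull of $\Omega(\gamma)$ lies in $C\Omega(\gamma)$.

Each good $\gamma$ lies in the lattice $\cA\cap\prod_p\Omega_p(\gamma)$. Fix such a lattice $\Lambda$ and consider the good $\gamma$ that give rise to it. Fix a small $\epsilon_0>0$, and choose a maximal subfamily $\gamma^{(j)}$ for which the sets $\gamma^{(j)}+\epsilon_0\Omega(\gamma^{(j)})$ are disjoint. These sets have total volume $O(\sigma_\infty)$.

For any $\gamma$ in the family, the open set $\gamma+\epsilon_0\Omega(\gamma)$ meets one of them, say the $j$-th, in an invertible element $\gamma^*$. The form $B(\gamma^*,\gamma^*)$ is balanced, and $\gamma,\gamma^{(j)}\in C\Omega(\gamma^*)$. So \eqref{CS} gives $\gamma\in C\Omega(\gamma^{(j)})$. By (G3), this last set contains four independent points of $\Lambda$. It therefore contains $O(\vol\Omega(\gamma^{(j)})/\covol\Lambda)$ points of $\Lambda$.

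Thus $\Lambda$ accounts for $O(\sigma_\infty/\covol\Lambda)$ good elements. By the product formula, $1/\covol\Lambda=\prod_p\vol\Omega_p(\gamma)$. Summing over $\Lambda$, the number of good forms in our orbit is
\begin{equation}\label{adelic}
\ll\sigma_\infty\prod_pm_p.
\end{equation}

\emph{Step 4: the integrals.} Consider the set of $f\in\FF_3\otimes\Z_p$ for which $\Res(f,q/c)$ and $\Res(f,q'/c')$ have valuations $a$ and $a'$. Comparing the orders defined by $q/c$, $q'/c'$ and $g$ with the maximal orders, we see that its measure is at most each of
\[
(a+1)p^{-a}|\iota|_p^{-1},\qquad(a'+1)p^{-a'}|\iota'|_p^{-1},\qquad(a+a'+1)^3p^{-a-a'}|\disc g|_p^{-1/2}.
\]
Use the geometric mean of the first two bounds when $a+a'\le2v_p(\disc g)$, and the third bound otherwise. This gives
\[
\sigma_p\ll(1+v_p(\Delta))^C|\iota\iota'|_p^{-1/2}.
\]

At the real place, rescale $f$ by $T$ and $q,q'$ by $A,A'$. This extracts the factor $T^2(cc'/AA')^{3/2}$. The same three bounds then hold for dyadic ranges of the resultants, with $t^{-1/2}$, $t'^{-1/2}$ in place of $|\iota|_p^{-1}$, $|\iota'|_p^{-1}$. This follows by taking the values of $f$ at the roots of $q$, $q'$ or $g$ as coordinates. Hence
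\[
\sigma_\infty\ll T^2(cc'/AA')^{3/2}(tt')^{-1/4}\log^C(2+(AA')^4/|\Delta|).
\]
The lemma follows from \eqref{classes}, \eqref{adelic} and the bounds for $m_p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moment}]
Put $r=11/10$ and fix $s,A,A'$. There are $O(Z^{1+\eps})$ quadratic forms of norm $O(Z)$ with nonzero leading coefficient and a given nonzero discriminant, as one sees by fixing the middle coefficient. We apply this to $q/c$. If instead $y\mid q$, then $w(q)=cA^{1/2}$, and there are $O(s^2A^2/c^2)$ such forms of content $c$. Therefore
\[
\sum_{y\nmid q}w(q)^r\ll\sum_{c,\iota}c^{3r/2}\iota^{r/2-2}(A/c)^{3+\eps}\ll A^{3+\eps},\qquad
\sum_{y\mid q}w(q)\ll s^2A^{5/2+\eps}.
\]

Insert Lemma \ref{point} into Lemma \ref{reduce}, and first use $2^{\omega(\Delta)}U\ll X^\eps$. The pairs with $y\mid q$ contribute $\ll X^\eps T^2AA'^{3/2}\ll X^{11/12+\eps}$. The others contribute
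\[
\ll X^\eps s^{-2}T^2(AA')^{3/2}\ll s^{-2}A^{3/4}X^{7/8+\eps}.
\]
Fix a small $\eta>0$. Restricting to $w(q)>X^\eta$ or $w(q')>X^\eta$ saves a further factor $X^{\eta/10}$. Up to an error $O(X^{1-\eta/20})$, we may therefore assume that $s\le X^\eta$, $A\ge X^{1/6-\eta}$ and $w(q),w(q')\le X^\eta$.

Since $\sum_{s,A,A'}s^{-2}T^2(AA')^{3/2}\ll X$, it remains to prove that
\begin{equation}\label{two}
\sum\bigl(w(q)w(q')2^{\omega(\Delta)}\bigr)^r\ll(AA')^3(\log X)^{2^{r+1}-3},\qquad\sum U(q,q')^{11}\ll(AA')^3,
\end{equation}
the sums being over the remaining admissible pairs. Indeed, H\"older's inequality then gives the exponent $(2^{r+1}-3)/r<6/5$.

For the first sum, fix $c,\iota,c',\iota'$ and dyadic ranges for $t,t'$. Then $q$ lies in a union of small boxes of total volume $O(t^{1/2}A^3)$, whose sides exceed $X^{1/7}$. It also lies in a set of residue classes modulo $c\iota^2=X^{O(\eta)}$ of density $O(c^{-3}\iota^{\eps-2})$. The same holds for $q'$.

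For $p\nmid2c\iota c'\iota'$, the condition $p\mid\Delta$ has density $3/p+O(p^{-2})$. Admissibility removes half of the classes with $p\mid\delta$ and half of those with $p\mid\delta'$, leaving density $2/p+O(p^{-2})$. By Selberg's sieve, Lemma \ref{sieve} applies to the product of these primes $p\mid\Delta$, with $\kappa=3$, $\lambda=2$ and $\phi(p)=2^r$. This gives the required power of $\log X$. The remaining sums of $c^{3r/2-3+\eps}\iota^{r/2-2+\eps}t^{1/2-r/4}$ converge.

For the second sum we may treat the two factors of $U$ separately, by Cauchy's inequality. By Proposition \ref{tools}(1), $\tau(u)\ll\tau(e)^C$ for some squarefull $e\mid\Delta$ with $e\le X^{1/100}$. Since $\Delta$ is a squarefree polynomial of degree $8$, the condition $p^j\mid\Delta$ has density $\ll\min(p^{-2},j^Cp^{-j/8})$ for $j\ge2$. So all moments of $\tau(u)$ are bounded. The proportion of pairs with $|\Delta|\le z(AA')^4$ is $O((z+X^{-1/7})^{1/9})$, so all moments of the logarithm are bounded too. This proves \eqref{two}.
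\end{proof}

\subsection{Fields with a fixed quadratic resolvent}

\begin{proposition}\label{fixed}
Uniformly in $d$ and $F\ge1$, with $Y=|d|F$,
\[
\sum_{d_K=d,\ f_K\le F}h_2(K)\ll Y^\eps(Y+Y^{1/3}F).
\]
\end{proposition}

\begin{proof}
The trivial classes contribute $O(h_3(d)F^{1+\eps})$ by (F3). Let $t$ be the product of the primes $p\ne3$ that are totally ramified in $K$, so that $t\le f_K\le9t$, and write $(t)=\mathfrak t^3$.

Given a nonprincipal ideal $J$ with $J^2=(\gamma)$ and $\N\gamma>0$, Minkowski's theorem provides a nonzero $v\in J^{-1}\mathfrak t$ such that all conjugates of $\alpha=\gamma v^2/t$ are $O(Y^{1/3})$. Here $(\alpha)=\mathfrak w^2\mathfrak t^{-1}$ with $\mathfrak w$ integral. So the characteristic polynomial of $\alpha$ is
\[
P=Z^3-s_1Z^2+s_2Z-w^2/t,\qquad s_1\ll Y^{1/3},\quad s_2\ll Y^{2/3},\quad 0<w\ll(YF)^{1/2},
\]
with $s_1,s_2,w\in\Z$. A prime dividing both $t$ and $w$ divides $s_1$ and $s_2$. Also $\alpha^3\notin\Q$, since otherwise $t\alpha=(w/\alpha)^2$ and $J$ would be principal. Thus $P$ determines $K$ and the class of $J$ up to isomorphism, and we count the polynomials $P$.

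Put $m=s_1^2-3s_2$, $c=2s_1^3-9s_1s_2$ and $x=ct+27w^2$. Then
\[
x^2-4m^3t^2=-27t^2\disc P,\qquad c^2-4m^3=-27s_2^2(s_1^2-4s_2).
\]
So there is an integer $\beta$ of the algebra $k=\Q[Z]/(Z^2+3d)$ with trace $x$, norm $m^3t^2$ and conjugates $O(YF)$.

\emph{Case 1: $ms_2(s_1^2-4s_2)\ne0$.} Fix $s_1,s_2$. Each $p\mid t$ splits in $k$. If $p\nmid w$, then $p\nmid\beta$, and if $p\mid w$, then $p^5\mid\N\beta$. In both cases the square of a prime above $p$ divides $\beta$. Hence $(\beta)=\fm\fe^2$ with $\N\fm=|m|^3$ and $\N\fe=t$.

There are $O(Y^\eps)$ choices for $\fm$ and for the narrow class of $\fe$. Taking units into account, the solutions fall into $O(Y^\eps)$ groups. In each group $\beta=\beta_0z^2$ and $t=\N\fe_0\,\N z$, where $z$ is a primitive vector of a fixed lattice $\fe_0^{-1}$. Then $(z,w)$ lies on the conic
\[
27w^2=\varphi(z),\qquad\varphi(z)=\operatorname{Tr}(\beta_0z^2)-c\,\N\fe_0\,\N z.
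\]

Let $d'\asymp|d|$ in absolute value be the discriminant of $k$. The binary form $\varphi(z)+\lambda\N\fe_0\,\N z$ has discriminant $d'((c-\lambda)^2-4m^3)$. So the conic has $\Delta\asymp|ds_2^2(s_1^2-4s_2)|$. Moreover the content $c_0$ of $\varphi$ satisfies $c_0\mid2cd'$ and $c_0^2\mid d'(c^2-4m^3)$, whence $c_0^2\ll d^2\gcd(c^2,m^3)$.

Write $s_1^2=ga$ and $s_2=gj$, where $g=\gcd(s_1^2,s_2)$. Then $c^2=g^3a(2a-9j)^2$ and $m^3=g^3(a-3j)^3$, so $\gcd(c^2,m^3)\ll g^3$. Therefore $\Delta_0\ll c_0\ll|d|g^{3/2}$.

The vector $z$ lies in a symmetric convex region of area $O(YF|m|^{-3/2}|d|^{-1/2})$ relative to $\fe_0^{-1}$. Either this region has at most two primitive vectors, or a reduced basis places it in a box of comparable area. By Proposition \ref{tools}(2), the number of solutions for given $s_1,s_2$ is
\[
\ll Y^\eps\Bigl(1+\frac{F|d|^{1/2}g^{-3/4}}{|a-3j|^{1/2}|j|^{2/3}|a-4j|^{1/3}}\Bigr).
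\]
The first term sums to $Y^{1+\eps}$. For $s_1\ne0$ and $g\mid s_1^2$, the sum of the fraction over $j$ is $\ll F|d|^{1/2}g^{-3/4}a^{-1/2}\le F|d|^{1/2}/|s_1|$. For $s_1=0$, its sum over $s_2$ is $\ll F|d|^{1/2}Y^{1/6}$. This last quantity is the geometric mean of $Y$ and $Y^{1/3}F$, so Case 1 is acceptable.

\emph{Case 2: $m\ne0$ and $s_2(s_1^2-4s_2)=0$.} There are $O(Y^{1/3}F)$ choices for $(s_1,s_2,t)$. Each determines $\N\beta\ne0$ and so leaves $O(Y^\eps)$ choices for $\beta$.

\emph{Case 3: $m=0$.} Now $s_1=3a$ and $(\alpha-a)^3=(w^2-a^3t)/t$, so $a\ne0$, $d=-3$ and $Y=3F$. Write $w^2-a^3t=ey^3$ with $e>0$ cubefree. As $K$ is unramified outside $3t$, a prime $p\neq3$ dividing $e$ divides $t$, hence $w$, hence $a$. Thus $e\mid9a^2$ and $0<|y|\ll(Y^2/e)^{1/3}$.

Given $a,e,y$, the integer $w$ lies in an interval of length $O((F|a|^3)^{1/2})$. The congruence $w^2\equiv ey^3\pmod{a^3}$ confines it to $O(Y^\eps)$ classes to a modulus at least $|a|^3\gcd(a^3,ey^3)^{-1/2}$. The total is
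\[
\ll Y^\eps\sum_{a,e,y}\Bigl(1+\frac{F^{1/2}e^{1/2}\gcd(a,y)^{3/2}}{|a|^{3/2}}\Bigr)
\ll Y^{1+\eps}+Y^{7/6+\eps}\sum_{0<a\ll Y^{1/3}}a^{-2/3}\ll Y^{23/18+\eps}\ll Y^{1/3}F.\qedhere
\]
\end{proof}

\section{Counting simple tori}\label{S5}

\subsection{Dimension at most $3$}

The number of nontrivial quadratic characters of conductor at most $X$ is asymptotic to $b_2X$, where $b_2=6/\pi^2$. In dimension $2$, the images $C_3$, $C_4$, $C_6$ and $S_3$ occur $O(X)$ times, and $D_4$ is covered by Proposition \ref{counts}(1). For $D_6$ we follow the strategy of \cite{KLST25}. As we need no error term, Sperner's theorem can replace their use of Hooley's $\Delta$-function.

\begin{proposition}\label{D6}
The number of $2$-dimensional representations with image $D_6$ and conductor at most $X$ is asymptotic to $b_6X\log X$ for some $b_6>0$.
\end{proposition}

\begin{proof}
Such a representation is $\rho_K\otimes\chi$ for exactly two pairs $(K,\chi)$. Here $\rho_K$ is the standard representation of a non-Galois cubic field, and $\chi\ne1,\det\rho_K$ is quadratic.

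Let $n_K$ be the product of the primes $p>3$ ramified in $K$. Write $\chi=\chi_0\left(\frac\cdot{em}\right)$, where $\chi_0$ is unramified outside $6$, $e\mid n_K$, and $m$ is squarefree and prime to $6n_K$. By (F1) the conductor is $\gamma D_Km^2$, where $\gamma\asymp1$ depends only on $\chi_0$, $K\otimes\Q_2$ and $K\otimes\Q_3$.

By Proposition \ref{counts}(2) and Selberg's sieve, Lemma \ref{sieve} applies to the numbers $n_K$ with $\kappa=\lambda=1$. It gives $\sum_{D_K\le Z}\tau(n_K)\ll Z\log Z$. By dominated convergence in $m$, it suffices to show that $\sum_{D_K\le Z}\tau(n_K)\sim c'_\Sigma Z\log Z$ with $c'_\Sigma>0$, where $K$ satisfies fixed conditions $\Sigma$ at the primes dividing $6m$ and is unramified at $m$. Cyclic fields and the two excluded characters are negligible.

Fix a small $\eta>0$. By (F3) and Proposition \ref{tors}(1), the fields with $n_K<Z^{1-2\eta}$ contribute $O(Z)$. For the others we use $\tau(n_K)=2\#\{d\mid n_K:d<\sqrt{n_K}\}$. By Proposition \ref{counts}(3), the divisors $d\le Z^{1/2-\eta}$ contribute $(1-2\eta+o(1))c'_\Sigma Z\log Z$.

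The remaining divisors lie in $(Z^{1/2-\eta},Z^{1/2})$. Let $\nu$ be the number of primes $p>Z^\eta$ dividing $n_K$. Among these divisors, those with a given $Z^\eta$-smooth part form an antichain. By Sperner's theorem, for any $\nu_0\ge1$ there are at most
\[
\tau(n_K)(\nu+1)^{-1/2}\le\tau(n_K)\bigl(\nu_0^{-1/2}+2^{\nu_0-\nu}\bigr)
\]
remaining divisors. By Lemma \ref{sieve}, this sums to $O((\nu_0^{-1/2}+2^{\nu_0}\eta)Z\log Z)$. Let $\eta\to0$ and then $\nu_0\to\infty$.
\end{proof}

\begin{lemma}\label{subfield}
Uniformly in the quadratic field $k$, there are $O(X)$ two-dimensional representations $\rho$ with image $D_4$ or $D_6$ and conductor at most $X$ whose splitting field contains $k$.
\end{lemma}

\begin{proof}
Suppose that $k$ corresponds to $\det\rho$. Then $D_k\mid C(\rho)$, and every ramified prime not dividing $D_k$ has exponent at least $2$. So there are $O((X/D_k)^{1/2})$ possible sets of ramified primes. Each supports $O(X^\eps h_3(k))$ representations, which gives $O(X^{1/2+\eps})$.

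Otherwise, in the case of $D_4$, $\rho$ is induced from a quadratic character of $G_k$, and $Q_k(X/D_k)\ll X$. In the case of $D_6$, $\rho=\rho_K\otimes\chi_k$ with $D_K\ll X$.
\end{proof}

\begin{proposition}\label{three}
There are $O(X\log X(\log\log X)^3)$ irreducible $3$-dimensional representations of conductor at most $X$.
\end{proposition}

\begin{proof}
Each is induced from a quadratic character of a cubic field $K$. By Lemma \ref{quad}, their number is $\ll X\sum_{D_K\le X}h_2(K)\Pi_K/D_K$. Work in dyadic ranges of $D_K$. The cyclic fields and the exceptions in Proposition \ref{counts}(5) contribute $O(1)$ to the sum, by Proposition \ref{tors}(2). For the other fields, partial summation gives $\Pi_K\ll(\log\log X)^3$. Now apply Proposition \ref{tors}(1).
\end{proof}

\subsection{Dimension $4$}

\begin{lemma}\label{rot}
There are $O(X^{19/20+\eps})$ homomorphisms $G_\Q\to W^+$ of conductor at most $X$.
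\end{lemma}

\begin{proof}
As $W^+$ contains no reflection, the product $n$ of the ramified primes is at most $Y=X^{1/2}$. The homomorphism determines two cubic algebras with a common quadratic resolvent. Given these algebras and $n$, (F4) bounds the number of lifts to $W^+/\{\pm1\}$, and each of these has $O(Y^\eps)$ lifts to $W^+$. There are $O(Y^\eps h_3(d))$ cubic algebras with resolvent $d$ unramified outside $n$. By Cauchy's inequality, our count is
\[
\ll Y^{1+\eps}+Y^\eps\sum_{|d_K|f_K\ll Y}\frac Y{|d_K|f_K}\,h_3(d_K)h_2(K)^2,
\]
where the first term accounts for the algebras that are not fields.

Let $S$ be the sum of $h_3(d_K)h_2(K)^2$ over $|d_K|\asymp D$ and $f_K\asymp F$. We omit factors $Y^\eps$. Proposition \ref{moment} and $h_3(d)\ll|d|^{1/2+\eps}$ give $S\ll D^{3/2}F^2$. Propositions \ref{tors}(1),(2) and \ref{fixed} give
\[
S\ll(DF^2)^{0.28}D\,(DF+D^{1/3}F^{4/3})\ll D^{2.28}F^{1.56}+(DF)^{1.9}.
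\]
The geometric mean of $D^{3/2}F^2$ and $D^{2.28}F^{1.56}$ is $D^{1.89}F^{1.78}$. Hence $S\ll(DF)^{1.9}$, and the count is $O(Y^{1.9+\eps})$.
\end{proof}

\begin{lemma}\label{relcubic}
There is $\delta>0$ such that, uniformly in the quadratic field $k$ and in $Y\ge1$,
\[
\sum_{[E:k]=3,\ \N\fd_{E/k}\le Y}2^{\omega(\fd_{E/k})}\ll D_k^{1-\delta}Y(\log2Y)^2.
\]
\end{lemma}

\begin{proof}
Put $D=D_k$. We allow $\delta$ to decrease during the proof.

\emph{Step 1: the unweighted count.} We first show that $H_k(Y)\ll D^{1-\delta}Y$ for all $Y$, by the method of \cite{LWW21}. By Proposition \ref{tors}(4), we may assume that $Y\le D^{31/30}$. There are $O(D^\eps Y)$ extensions $F/k$ to consider. By Proposition \ref{tors}(3), we may also assume that $\N\fd_{F/k}\ge D^{9/10}$.

Let $\psi$ be the quadratic character attached to $\disc F/\disc k=\pm D\,\N\fd_{F/k}$, and put $P=D^{1/30}$. If $p\nmid D_F$ and $\psi(p)=-1$, then Stickelberger's parity theorem shows that some prime of $k$ above $p$ splits in $F$. So if $\sum_{p\le P}\psi(p)\le\pi(P)/2$, Proposition \ref{tors}(3) with $\theta=0.08$ gives $h_3(F/k)\ll(DY)^{1/2+\eps}/P\ll D^{59/60+\eps}$.

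The large sieve, applied to $(\sum_{p\le P}\psi(p))^{180}$, shows that only $O(D^\eps)$ primitive characters of conductor at most $D^3$ fail this condition. Each determines $\N\fd_{F/k}$ up to a square. So they account for $O(D^\eps Y^{1/2})$ fields $F$, which contribute $O(D^{1/2+\eps}Y)$. This proves the bound for $H_k(Y)$.

By (F3), there are $O(D^{1-\delta}Y)$ cubic extensions with $\N\fd_{E/k}\le Y$. The same bound holds for the $\OO_k$-orders in cubic extensions. Indeed, the orders in $E$ are counted by index by the series $\zeta_k(2s)\zeta_k(3s-1)\zeta_E(s)/\zeta_E(2s)$ \cite{DW86}, which is uniformly bounded at $s=2$. This already proves the lemma for $Y\ll D^{200}$, so we now assume that $Y$ is large and $D\le Y^{1/200}$.

\emph{Step 2: divisibility of the discriminant.} We claim that for squarefree $\fa$ with $\N\fa\le Y^{1/100}$,
\begin{equation}\label{level}
\#\{E:\N\fd_{E/k}\le Y,\ \fa\mid\fd_{E/k}\}\ll\varrho(\fa)D^{1-\delta}Y,\qquad\varrho(\fa)=\prod_{\fp\mid\fa}\Bigl(\frac1{\N\fp}+\frac1{\N\fp^2}\Bigr).
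\end{equation}
If $\OO_E/\OO_k$ has a nonzero vector of Minkowski length at most $Y^{1/11}$, then $E$ is generated by a root of $Z^3+aZ+b$, where $a,b\in\OO_k$ have conjugates $O(Y^{2/11})$ and $O(Y^{3/11})$. There are $O(Y^{10/11})$ such fields, and we discard them.

For the others we use Bhargava's averaging method \cite{Bha05}. Let $\EE$ run over the isomorphism classes of projective $\OO_k$-modules of rank $2$. Cubic algebras $R$ with $R/\OO_k\cong\EE$ correspond to the $\GL(\EE)$-orbits on the module $\FF(\EE)$ of cubic forms $\EE\to\bigwedge^2\EE$ \cite{Woo11}. Let $k_\infty=k\otimes\R$. In the space of binary cubic forms over $k_\infty$, fix a union $\mathcal B$ of closed balls, one in each open orbit.

Let $\mathcal X(\EE)$ be the set of $k_\infty$-isomorphisms $g:\EE\otimes\R\to k_\infty^2$ with $\covol(g\EE)\le CDY^{1/2}$. For an invariant set $S$ of irreducible forms, put
\[
I(S)=\sum_\EE\int_{\mathcal X(\EE)/\GL(\EE)}\#\{x\in S\cap\FF(\EE):gx\in\mathcal B\}\,dg.
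\]
For each $x$, the set of all $g$ with $gx\in\mathcal B$ has Haar measure $\asymp1$. Such a $g$ distorts the Minkowski norm on $R/\OO_k$ by a bounded factor, so $\covol(g\EE)\asymp D\,\N\fd_{R/\OO_k}^{1/2}$. Up to absolute constants, $I(S)$ therefore lies between the numbers of orbits in $S$ with $\N\fd\le Y$ and with $\N\fd\le CY$.

Suppose that $gx\in\mathcal B$, where $x$ corresponds to a field that was not discarded. The successive minima of $g\EE$ satisfy $\lambda_1\gg Y^{1/11}$ and $\lambda_1\lambda_2\lambda_3\lambda_4\ll DY^{1/2}$. Multiplication by a generator of $\OO_k$ shows that $\lambda_4\ll D^{1/2}\lambda_3$. The $\OO_k$-dual of $g\EE$ has four independent vectors $\ell$ of length $O(D^{1/2}/\lambda_1)$. The forms $v\mapsto\ell(v)\ell'(v)\,v\wedge e$, with $e\in g\EE$, then show that $g\FF(\EE)$ has a basis of vectors of length
\[
\ll D\lambda_4/\lambda_1^2\ll D^2Y^{-1/44}\le Y^{-1/80}.
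\]
Hence all residue classes modulo $2\fa$ have comparable numbers of points in $\mathcal B$. A proportion at most $\varrho(\fa)$ of the classes have discriminant divisible by $\fa$. A proportion $\gg1$ are irreducible modulo a prime above $2$.

So, if $S$ is the set of forms of the remaining fields in \eqref{level}, then $I(S)\ll\varrho(\fa)I(\{\text{all irreducible forms}\})$. With Step 1, this proves \eqref{level}.

Finally we apply Lemma \ref{sieve} with $\kappa=0$ and $\lambda=1$, together with the standard bound
\begin{equation}\label{mertens}
\exp\sum_{\N\fp\le y}\frac1{\N\fp}\ll\log D\,\log y\qquad(y\ge2).\qedhere
\end{equation}
\end{proof}

\begin{proposition}\label{four}
There are $O(X(\log X)^{9/4})$ irreducible $4$-dimensional representations of conductor at most $X$ that are not of triality type.
\end{proposition}

\begin{proof}
We follow the cases of Proposition \ref{class}.

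(i) Here $\rho=\rho_L\otimes\chi$, where $\rho_L$ is the standard representation of a quintic field and $\chi$ is quadratic. Let $e_L$ be the product of the primes $p>5$ with $p^2\mid D_L$. Let $m$ be the product of the primes $p\nmid30e_L$ at which $\chi$ ramifies.

If $\chi$ ramifies at $p>5$, the exponent of $\rho$ is $4$ minus the number of cycles of even length of an inertia generator in $S_5$. This is at least $v_p(D_L)$, and at least $v_p(D_L)+2$ when $p\mid m$. So $C(\rho)\gg D_Lm^2$, and the count is $\ll\sum_{D_L\ll X}\tau(e_L)(X/D_L)^{1/2}$. By Propositions \ref{tools}(1) and \ref{counts}(4), for small $\eta$,
\[
\sum_{D_L\le Z}\tau(e_L)\ll\sum_{d\le Z^\eta}d^\eps(d^{-2}Z+d^CZ^{1-\delta})\ll Z.
\]
The count is therefore $O(X)$.

(ii) Here $\rho=\Ind_k^\Q(\rho_E\otimes\chi)$, where $k$ is quadratic, $E/k$ is cubic and $\chi$ is a quadratic character of $G_k$. Let $\fm$ be the product of the primes not dividing $6\fd_{E/k}$ at which $\chi$ ramifies. Then $C(\rho)\gg D_k^2\,\N\fd_{E/k}\,\N\fm^2$. Given $E$ and $\fm$, there are $O(h_2(k)2^{\omega(\fd_{E/k})})$ characters $\chi$. By Lemma \ref{relcubic}, the count is
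\[
\ll X(\log X)^2\sum_kh_2(k)D_k^{-1-\delta}\zeta_k(2)\ll X(\log X)^2.
\]

(iii) Here $\rho=\Ind_k^\Q\sigma$, where $k$ is quadratic and $\sigma$ has image $C_4$ or $D_4$. We use the symmetry of $D_4$, as in \cite{ASVW21}. The two four-subgroups of $D_4$ define quadratic extensions $L_1,L_2$ of $k$, possibly equal, and $\sigma$ is induced from a quadratic character of either. By (F1), $\N\fd_{L_1/k}\N\fd_{L_2/k}\ll\N\ff(\sigma)$. So one of them, say $L$, has $\N\fd_{L/k}\ll X^{1/2}/D_k$.

Since $a_L(p)\le2a_k(p)$, \eqref{mertens} gives $\Pi_L\ll(\log D_k)^2\log X$. Applying Lemma \ref{quad} to $L$ and then to $k$, we find that the count is
\[
\ll\sum_k\sum_L\Bigl(\frac{\Pi_LX}{D_L}+\frac{X^{1/2+\eps}}{D_L^{1/4}}\Bigr)\ll X(\log X)^2+X^{7/8+\eps}.
\]

(iv) This case is covered by Lemma \ref{rot}.

(v) Here $\rho$ is induced from a quadratic character of a quartic field $L$ with group $A_4$ or $S_4$. By Lemma \ref{quad}, the count is
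\begin{equation}\label{quartic}
\ll X\sum_{D_L\le X}h_2(L)\Pi_L/D_L.
\end{equation}
Let $\psi$ denote an unramified quadratic character of $G_L$. There are $h_2(L)$ of them.

If the group is $A_4$, then $\Ind_L^\Q\psi$ has conductor $D_L$. Its determinant is unramified, hence trivial, so it takes values in $W^+$. Lemma \ref{rot} gives $\sum_{D_L\le Z}h_2(L)\ll Z^{19/20+\eps}$, and these fields contribute $O(X)$ to \eqref{quartic}.

If the group is $S_4$, let $K$ be the cubic resolvent and write $D_L=D_Ke^2$. For $p\nmid6e$, the inertia group $I_p$ fixes one of the four letters. So $L$ defines a class in $H^1(\Q,V)$ unramified outside $6e$. By (F4), there are $O(C^{\omega(e)}h_2(K))$ fields $L$ for given $K$ and $e$.

By Shapiro's lemma, $\psi$ is an everywhere unramified class in $H^1(\Q,M)$, where $M=\F_2^4$ is the permutation module. The sequences
\[
0\to\F_2\to M\to M/\F_2\to0,\qquad0\to V\to M/\F_2\to\F_2\to0
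\]
split over $I_p$ for $p\nmid6e$. The image of $\psi$ in $H^1(\Q,\F_2)$ is unramified, hence zero. So its image in $H^1(\Q,M/\F_2)$ comes from a class in $H^1(\Q,V)$ unramified outside $6e$. This image determines $\psi$ up to a class in $H^1(\Q,\F_2)$ unramified outside $6e$. Hence $h_2(L)\ll C^{\omega(e)}h_2(K)$, and Proposition \ref{moment} gives
\[
\sum_{D_L\le Z}h_2(L)\ll\sum_eC^{\omega(e)}\sum_{D_K\le Z/e^2}h_2(K)^2\ll Z(\log Z)^{6/5}.
\]
The exceptions in Proposition \ref{counts}(5) contribute $O(X)$ to \eqref{quartic}, since $h_2(L)\Pi_L\ll D_L^{1/2+\eps}$. The other fields have $\Pi_L\ll(\log\log X)^3$ and contribute $O(X(\log X)^{11/5}(\log\log X)^3)$.
\end{proof}

\subsection{Proof of Theorem \ref{second}}

(1) Let $\rho$ be of triality type. The map $W\to S_3\times S_3$ gives cubic fields $K_1,K_2$. Every $g\in W$ is a product of $\operatorname{rank}(g-1)$ reflections \cite{Car72}, and $\Xi\subset W^+$. So $C(\rho)\gg D_{K_1}D_{K_2}m^2$, where $m$ is the product of the ramified primes not dividing $D_{K_1}D_{K_2}$.

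Let $k$ be the quadratic field of $\det\rho$. Let $M/k$ be the cubic extension given by the action of $G_k$ on one factor $V$ of $\Xi/\{\pm1\}$. The module $\Xi/\{\pm1\}$ is induced from this factor. As in (F4), the data $K_1,K_2,m$ therefore leave $O(X^\eps h_2(M))$ choices for $\rho$.

The standard representation of $M/k$ induces $\rho_{K_1}\otimes\rho_{K_2}$, so $D_M/D_k\ll(D_{K_1}D_{K_2})^2$. Proposition \ref{tors}(3) gives $h_2(M)=h_2(k)h_2(M/k)\ll X^{1+\eps}$. There are $O(X\log X)$ triples $(K_1,K_2,m)$, and both assertions follow.

(2) The group $H$ contains no reflection. With $Y=X^{1/2}$, (F4) gives
\[
N_3^{\tor}(X;H)\ll Y^\eps\sum_{|d_K|f_K\ll Y}\frac{Y h_2(K)}{|d_K|f_K}.
\]
Consider the sum of $h_2(K)$ over $|d_K|\asymp D$ and $f_K\asymp F$, again omitting factors $Y^\eps$. There are $O(DF)$ fields in this range, so Cauchy's inequality and Proposition \ref{moment} bound the sum by $DF^{3/2}$. Proposition \ref{fixed} bounds it by $D^2F+(DF)^{4/3}$. Since $(DF^{3/2})^{2/3}(D^2F)^{1/3}=(DF)^{4/3}$, we obtain $N_3^{\tor}(X;H)\ll Y^{4/3+\eps}$.\qed

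\section{Counting algebraic tori over $\Q$}\label{S6}

\begin{proof}[Proof of Theorem \ref{main}]
A torus is given by a representation $\rho=\rho_1\oplus\dots\oplus\rho_r$, with each $\rho_i$ irreducible, and an isomorphism class of stable lattices. Its conductor is $\prod_iC(\rho_i)$. By the Jordan--Zassenhaus theorem, the number of classes of lattices is bounded in terms of $n$.

We use the product formula of \cite[Lemma 3.1]{Wan21}. If two multisets have counting functions asymptotic to $a_iX(\log X)^{m_i-1}/(m_i-1)!$ for $i=1,2$, then their multiset of products has counting function asymptotic to $a_1a_2X(\log X)^{m_1+m_2-1}/(m_1+m_2-1)!$. The corresponding $O$- and $o$-statements follow by partial summation.

Call an irreducible representation \emph{principal} if its image is $C_2$, $D_4$ or $D_6$. By Section \ref{S5}, for each $m\le4$ the non-principal irreducible representations of dimension $m$ that are not of triality type have counting function $o(X(\log X)^{m-1})$. So the tori with a non-principal factor contribute $o(X(\log X)^{n-1})$ to $N_n^*(X)$.

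Now let all $\rho_i$ be principal, with splitting fields $L_i$. Suppose that the image of $\rho$ is not the full product of their images. Then some $L_i$ meets the compositum of the others nontrivially. The intersection contains a quadratic field, because every nontrivial quotient of $C_2$, $D_4$ or $D_6$ surjects onto $C_2$. Once the other factors are fixed, there are at most $2^n$ choices for this field. The number of choices for $\rho_i$ of conductor at most $Y$ is then $O(1)$ if $\dim\rho_i=1$, and $O(Y)$ if $\dim\rho_i=2$ by Lemma \ref{subfield}. These tuples contribute $O(X(\log X)^{n-2})$.

For the remaining tuples, the image is $H_{i,j,k}=C_2^i\times D_4^j\times D_6^k$ with $i+2j+2k=n$, acting by blocks. The factors are distinct, so each $\rho$ comes from $i!\,j!\,k!$ tuples ordered by type. Let $\ell(i,j,k)\ge1$ be the number of isomorphism classes of $\Z[H_{i,j,k}]$-lattices spanning $\Q^n$. Propositions \ref{counts}(1) and \ref{D6} now give $N_n^*(X)\sim c_nX(\log X)^{n-1}$, with
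\begin{equation}\label{const}
c_n=\frac1{(n-1)!}\sum_{i+2j+2k=n}\ell(i,j,k)\,\frac{b_2^{\,i}\,b_4^{\,j}\,b_6^{\,k}}{i!\,j!\,k!}.
\end{equation}
For $n\le3$ we have $N_n^*(X)=N_n^{\tor}(X)$. For $n=4$, the last assertion of Proposition \ref{class} gives \eqref{dim4}.
\end{proof}

\end{document}
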